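\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\mc}{\mathrel{-\!\!\circ\!\!-}}
\newcommand{\F}{{\bf F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eop}{\hfill$\square$}
\title{A Short Proof of the Bounds on the Private Key\\ Capacity Region for Three Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Ye and Narayan on the
simultaneous generation of two private keys by three terminals. The three outer
bounds are instances of one inequality. The inner bound, with strong secrecy,
follows from one estimate for the hash of a single sequence.
\end{abstract}

\section{Introduction}

Let terminals ${\cal X}$, ${\cal Y}$ and ${\cal Z}$ each see one component of a
discrete memoryless multiple source, and let them converse freely over a public
channel. Terminal ${\cal X}$ is to agree on one private key (PK) with ${\cal Y}$
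and on another with ${\cal Z}$. Each key must be hidden from the third terminal,
which hears the whole conversation. Ye and Narayan \cite{YN} gave outer and inner
bounds for the region of achievable rate pairs, and conditions under which the
bounds meet.

The note \cite{YN} contains no proofs. The problem is treated in Ye's
dissertation \cite{Ye}, whose proofs we have not been able to consult. Related
models with two keys were solved in \cite{ZLLW,ZLLS}. The closest proof known to
us is that of Zhou \cite{Zhou}, who studies two PKs with an untrusted helper. His
achievability theorem, which he notes also holds for discrete sources, yields the
inner bound of \cite{YN} when the helper observes a sufficient statistic. Its
proof combines a multiterminal hashing lemma in R\'enyi divergence for secrecy, an
error exponent analysis of distributed source coding for reliability, and
Fourier--Motzkin elimination.

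We prove all four theorems of \cite{YN} without these tools, and without typical
sequences or any quoted coding theorem. The inner bound is the convex hull of four
rectangles of the same form, and each rectangle needs only hashes of one sequence
at a time. A single use of Jensen's inequality shows that such a hash carries
almost as much conditional entropy as it possibly can. For a long hash this gives
reliability, and for a short hash it gives secrecy.

The individual ingredients are known; our contribution is the reduction of the
theorems to them. Lemma 1 is the double Markov lemma (cf.\ \cite{CK}), and the
monotonicity step in the converse is from \cite{AC,Mau}. The short-hash case of
Lemma 2 is essentially Hayashi's refinement \cite{Hay} of the argument in
\cite{BBCM}, and the long-hash case is studied in \cite{TH}. Lemma 3 is a strong
form of one-way key agreement \cite{AC,Mau}. All are proved below.

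\section{Statement of Results}

Let $(X^n,Y^n,Z^n)$ be $n$ i.i.d.\ copies of finite-valued random variables (rvs)
$(X,Y,Z)$. The terminals observe $X^n$, $Y^n$ and $Z^n$, respectively, and take
turns to broadcast for any finite number of rounds. The transmission $F_t$ is a
deterministic function of its sender's observation and of
$F^{t-1}=(F_1,\dots,F_{t-1})$. The whole transcript is $\F$. Logarithms are to
base 2, and $I(\cdot\wedge\cdot)$ is mutual information.

We use the subscripts 1 and 2 for the pairs ${\cal XY}$ and ${\cal XZ}$. Terminal
${\cal X}$ computes $K_1,K_2$ from $(X^n,\F)$, terminal ${\cal Y}$ computes $L_1$
from $(Y^n,\F)$, and terminal ${\cal Z}$ computes $L_2$ from $(Z^n,\F)$. Both $K_j$
and $L_j$ lie in a finite set ${\cal K}_j$. The {\it PK-capacity region} $C_{PK}$
consists of the pairs $(R_1,R_2)$ for which there are such schemes with
$\Pr\{K_j\ne L_j\}\to0$, $\frac1nH(K_j)\to R_j$, and
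\begin{equation}
I(L_1\wedge\F,Z^n),\quad I(L_2\wedge\F,Y^n),\quad
\log|{\cal K}_j|-H(L_j)\quad\mbox{all } o(n).
\label{sec}
\end{equation}
In \cite{YN} these conditions may be imposed on $K_j$ in place of $L_j$. This makes
no difference. The keys are functions of the source, so either version gives
$\log|{\cal K}_j|=O(n)$, and then by Fano's inequality
\begin{equation}
H(K_j|L_j)+H(L_j|K_j)=o(n).
\label{fano}
\end{equation}

A {\it common function} of $Y$ and $Z$ is a rv that is almost surely both a
function of $Y$ and a function of $Z$. Every common function is a function of the
{\it maximal} one, $G=U_{mcf}$, which is the connected component containing
$(Y,Z)$ in the bipartite graph with edges $\{(y,z):P_{YZ}(y,z)>0\}$. The rvs $Y$
and $Z$ are {\it deterministically correlated} if they are independent given some
common function. The {\it minimal sufficient statistic} $U_{mss(Y)}$ is the
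coarsest function $U$ of $Y$ with $Y\mc U\mc Z$. Likewise, $V_{mss(Z)}$ is the
coarsest such function of $Z$.

The following are the theorems of \cite{YN}. All rates are nonnegative.

\noindent{\bf Theorem 1} ({\it Outer bound}): Every pair in $C_{PK}$ satisfies
\begin{equation}
R_1\le I(X\wedge Y|Z),\qquad R_2\le I(X\wedge Z|Y),
\label{ind}
\end{equation}
\begin{equation}
R_1+R_2\le I(X\wedge Y,Z)-\max_U I(U\wedge X),
\label{sum}
\end{equation}
where $U$ ranges over the rvs with
\begin{equation}
U\mc Y\mc XZ,\qquad U\mc Z\mc XY.
\label{dm}
\end{equation}

\noindent{\bf Theorem 2} ({\it Inner bound}): $C_{PK}$ contains the convex hull of
the two regions
\[
\left\{\begin{array}{l}
R_1\le I(X\wedge Y|U_{mss(Y)},Z),\quad R_2\le I(X\wedge Z|Y),\\
R_1+R_2\le I(X\wedge Y,Z)-I(U_{mss(Y)}\wedge X)
\end{array}\right\},
\]
\[
\left\{\begin{array}{l}
R_1\le I(X\wedge Y|Z),\quad R_2\le I(X\wedge Z|V_{mss(Z)},Y),\\
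R_1+R_2\le I(X\wedge Y,Z)-I(V_{mss(Z)}\wedge X)
\end{array}\right\}.
\]

\noindent{\bf Theorem 3:} Suppose that some $U$ satisfies both (\ref{dm}) and
$Y\mc U\mc Z$. Then $C_{PK}$ is the region given by (\ref{ind}) and (\ref{sum}),
with the maximum taken over such $U$.

\noindent{\bf Theorem 4:} For deterministically correlated $Y$ and $Z$, the region
$C_{PK}$ is given by (\ref{ind}) and
$R_1+R_2\le I(X\wedge Y,Z)-I(U_{mcf}\wedge X)$.

\noindent{\it Remark:} The schemes below use one transmission from each of
${\cal Y}$ and ${\cal Z}$, and they satisfy (\ref{sec}) with $o(1)$ in place of
$o(n)$.

\section{Proofs}

\noindent{\bf Lemma 1:} If $U$ satisfies (\ref{dm}), then $U\mc G\mc XYZ$.

\noindent{\it Proof:} The conditional law of $U$ given $(X,Y,Z)$ equals both
$P_{U|Y}(\cdot|Y)$ and $P_{U|Z}(\cdot|Z)$. It is therefore a common function of
$Y$ and $Z$, and hence a function of $G$. \eop

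Since $G$ itself satisfies (\ref{dm}), the maximum in (\ref{sum}) is attained at
$G$. Thus the right side of (\ref{sum}) equals $I(X\wedge Y,Z|G)$.

\medskip
\noindent{\bf Proof of Theorem 1:} Let $T$ be any function of $(Y,Z)$. Then
\begin{align}
H(L_1|\F,Z^n,T^n)+H(L_2|\F,Y^n,T^n)
&\le H(L_1,L_2|\F,T^n)\nonumber\\
&\le I(X^n\wedge Y^n,Z^n|\F,T^n)+o(n)\nonumber\\
&\le nI(X\wedge Y,Z|T)+o(n).
\label{conv}
\end{align}
The first step is the chain rule, as $L_1$ is a function of $(Y^n,\F)$. The second
holds because $(L_1,L_2)$ is a function of $(Y^n,Z^n,\F)$ and
$H(L_1,L_2|X^n,\F)=o(n)$ by (\ref{fano}). For the third, put
$J_t=I(X^n\wedge Y^n,Z^n|F^t,T^n)$. Given $F^{t-1}$, the transmission $F_t$ is a
function of one of the two arguments of $J_{t-1}$. Adjoining it to that argument
changes nothing, and moving it from there into the conditioning cannot increase
the value. Hence $J_t\le J_{t-1}\le\dots\le J_0=nI(X\wedge Y,Z|T)$.

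By (\ref{sec}) and (\ref{fano}), the first term on the left of (\ref{conv}) is
$nR_1+o(n)$ if $T$ is a function of $Z$, and the second is $nR_2+o(n)$ if $T$ is a
function of $Y$. The choices $T=Z$, $T=Y$ and $T=G$ give the three bounds. \eop

\medskip
In the next two lemmas, $(A^n,B^n,C^n)$ are i.i.d.\ copies of finite-valued rvs
$(A,B,C)$, and $d=n^{2/3}$. A {\it random $m$-bit hash} $\phi$ assigns independent
uniform $m$-bit strings to the possible values of $A^n$. Entropies are evaluated
with $\phi$ fixed.

\noindent{\bf Lemma 2:} Let $h=nH(A|B)$, and let $\phi$ be a random $m$-bit hash,
where $m=m(n)$ satisfies $|m-h|\ge d$. Then the nonnegative quantity
\[
\Delta=\min\{m,h\}-H(\phi(A^n)|B^n)
\]
has mean tending to $0$.

\noindent{\it Proof:} Put $S=-\log P(A^n|B^n)$, so that $\E S=h$. For fixed $\phi$,
\[
H(\phi(A^n)|B^n)=-\E\log\sum_a P(a|B^n)\,{\bf 1}\{\phi(a)=\phi(A^n)\}.
\]
When the sum is averaged over $\phi$, the term $a=A^n$ contributes $2^{-S}$ and
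the other terms together contribute at most $2^{-m}$. By Jensen's inequality,
\[
\E_\phi\Delta\le\min\{m,h\}+\E\log(2^{-S}+2^{-m})=\E\log(1+2^D),
\]
where $D=m-S$ if $m<h$, and $D=S-m$ if $m>h$. In both cases
$D\le-d+\xi_1+\dots+\xi_n$, where the rvs
$\xi_i=\pm[\log P(A_i|B_i)+H(A|B)]$ are i.i.d., bounded and centered.

Take $s=n^{-1/2}$, so that $\E\,2^{s\xi_1}=1+O(1/n)$. Since
$s\log(1+t)\le\log(1+t^s)\le2t^s$ for $t\ge0$,
\[
\E\log(1+2^D)\le\frac2s\,\E\,2^{sD}
\le2\sqrt n\;2^{-n^{1/6}}\bigl(1+O(1/n)\bigr)^n\to0.
\tag*{$\square$}
\]

\noindent{\bf Lemma 3:} If $0\le R\le H(A|C)-H(A|B)$, then there are functions $M$
and $L$ of $A^n$, with $L\in\{0,1\}^k$ and $k/n\to R$, such that
\[
H(A^n|M,B^n)\to0,\qquad k-H(L|M,C^n)\to0.
\]

\noindent{\it Proof:} Put $m=\lceil nH(A|B)+d\rceil$ and
$k=\max\{0,\lfloor nR-3d\rfloor\}$. Let $M$ be the first $m$ bits, and $L$ the last
$k$ bits, of a random $(m+k)$-bit hash of $A^n$. By Lemma 2,
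\[
H(A^n|M,B^n)=nH(A|B)-H(M|B^n)
\]
has mean tending to $0$. The second quantity vanishes if $k=0$. Otherwise
$m+k\le nH(A|C)-d$, so Lemma 2, with $C$ in place of $B$, gives the same
conclusion for
\[
0\le k-H(L|M,C^n)\le m+k-H(M,L|C^n).
\]
Fix a hash for which the sum of the two quantities is at most its mean. \eop

\medskip
\noindent{\bf Proof of Theorem 2:} Let $U$ be any function of $Y$, or of $Z$, with
$Y\mc U\mc Z$. We first achieve the rectangle
\begin{equation}
\begin{aligned}
R_1&\le I(X\wedge Y|U)=H(Y|Z,U)-H(Y|X,U),\\
R_2&\le I(X\wedge Z|Y,U)=H(Z|Y,U)-H(Z|X,Y,U).
\end{aligned}
\label{rect}
\end{equation}
The first equality uses the Markov condition. Lemma 3, applied to
$(A,B,C)=(Y,XU,ZU)$ and to $(A,B,C)=(Z,XYU,YU)$, gives functions $M_1,L_1$ of $Y^n$
and $M_2,L_2$ of $Z^n$, where $L_j$ has $k_j$ bits and $k_j/n\to R_j$. The
terminals publish $\F=(U^n,M_1,M_2)$.

Since $M_2$ is a function of $Z^n$,
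\[
[k_1-H(L_1)]+I(L_1\wedge\F,Z^n)=k_1-H(L_1|M_1,Z^n,U^n)\to0.
\]
The same argument applies to $L_2$, so (\ref{sec}) holds. Also,
\[
H(Y^n,Z^n|X^n,\F)\le H(Y^n|M_1,X^n,U^n)+H(Z^n|M_2,X^n,Y^n,U^n)\to0.
\]
Terminal ${\cal X}$ guesses the most probable value of $(Y^n,Z^n)$ and applies the
two key maps to obtain $K_1,K_2$. Its error probability is at most this
conditional entropy, because $1-\max p\le-\log\max p\le H(p)$ for every
distribution $p$. Finally, $\frac1nH(K_j)\to R_j$ by (\ref{fano}). Thus
(\ref{rect}) is achievable.

Now put
\[
a=I(X\wedge Y|Z,U),\qquad b=I(X\wedge Z|Y,U),\qquad c=I(X\wedge Y,Z|U).
\]
The rectangle (\ref{rect}) is $[0,c-b]\times[0,b]$. Exchanging the roles of
${\cal Y}$ and ${\cal Z}$ gives $[0,a]\times[0,c-a]$. Convex combinations are
achieved by running two schemes on disjoint blocks and concatenating the keys,
since the entropies then add and the error probabilities at most add. Hence we
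achieve the region
\[
{\cal P}(U)=\{R_1\le a,\ R_2\le b,\ R_1+R_2\le c\},
\]
each point of which lies in the first rectangle or on or below the segment from
$(c-b,b)$ to $(a,c-a)$. As $c=I(X\wedge Y,Z)-I(U\wedge X)$, the regions in
Theorem 2 are ${\cal P}(U_{mss(Y)})$ and ${\cal P}(V_{mss(Z)})$. The same time
sharing gives their convex hull. \eop

\medskip
\noindent{\bf Proof of Theorems 3 and 4:} Let $U$ satisfy (\ref{dm}) and
$Y\mc U\mc Z$. In Theorem 4, the common function in the hypothesis is such a $U$.
By data processing and Lemma 1,
\[
I(Y\wedge Z)\le I(U\wedge Z)\le I(G\wedge Z).
\]
Since $G$ is a function of $Y$, this forces
$I(Y\wedge Z|G)=I(Y\wedge Z)-I(G\wedge Z)=0$. So $G$ is admissible in Theorem 3,
and it attains the maximum there by Lemma 1. The regions in Theorems 1, 3 and 4
therefore all equal ${\cal P}(G)$, which is achievable by the preceding proof.
\eop

\section{Discussion}

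Inequality (\ref{conv}) also shows that the outer bound of Theorem 1 is not always
tight. Let $T$ be any function of $Y$. Conditioning on $T^n$ lowers
$H(L_1|\F,Z^n)$ by at most $nH(T|Z)$, so
\[
R_1+R_2\le I(X\wedge Y,Z|T)+H(T|Z).
\]
This use of an auxiliary rv is in the spirit of \cite{GA}. Let $W_1,W_2,W_3$ be
fair bits and $N$ a bit with $0<H(N)<1$, all independent, and put
\[
X=(W_1,W_2\oplus W_3),\qquad Y=(W_1,W_2),\qquad Z=(W_1\oplus N,W_3).
\]
Here $G$ is constant, and the three bounds of Theorem 1 are $1+H(N)$, $1$ and $2$.
They allow the pair $(1,1)$, whereas $T=W_1$ gives $R_1+R_2\le1+H(N)<2$. We do not
determine $C_{PK}$ for a general source.

\end{document}
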